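# A SHORT PROOF OF THE NIELSEN DICHOTOMY FOR GROUPS ACTING ON HYPERBOLIC SPACES

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Kapovich and Weidmann, and independently Arzhantseva, proved that $n$ isometries of a $\delta$-hyperbolic space either freely generate a quasi-isometrically embedded group or are Nielsen-equivalent to a tuple with an entry of translation length less than $\delta C(n)$. We give a short proof directly from the thin triangles condition, with $C(n)=16n\lceil\log_2(4n+2)\rceil$.

## 1. Introduction

M. Gromov asserted in [6, 5.3.A] that an $n$-generated subgroup of a $\delta$-hyperbolic group is free and quasiconvex as soon as all its nontrivial elements have conjugacy length at least $1000\delta\log(n+100)$. I. Kapovich and R. Weidmann [8, Theorem 1] proved a version that leaves the constant unspecified, but applies to every isometric action and finds the short element in a generating tuple. The purpose of this paper is to give a simple proof of their theorem.

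**Theorem 1.** *For $n\ge1$ put $C(n)=16n\lceil\log_2(4n+2)\rceil$. Let $(X,d)$ be a $\delta$-hyperbolic geodesic space with $\delta>0$, and let $G$ be a group acting isometrically on $X$ and generated by $M=(g_1,\dots,g_n)$. Then at least one of the following is true.*

1. *$M$ is a free basis of $G$, and for every $x\in X$ the orbit map $g\mapsto gx$ is a quasi-isometric embedding of $G$, with its word metric, into $X$.*
2. *There are a tuple $(f_1,\dots,f_n)$ Nielsen-equivalent to $M$ and a point $y\in X$ with $d(y,f_1y)<\delta C(n)$.*

The space need not be proper, and the action need not be faithful or discrete.

The case $n=2$ is due to T. Delzant [5] and the case $n=3$ to M. Koubi (see [8]). The proof in [8] is an induction on $n$. It carries four assertions at once and analyzes cancellation case by case before pasting local quasigeodesics. G. Arzhantseva [1] obtained the theorem independently, with an explicit constant, by representing subgroups by graphs.

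For hyperbolic 3-manifolds there is also a proof by carrier graphs of minimal length, due to M. White [10] and developed by J. Souto [9]. In the form given in [9, Sections 3 and 5] it uses angle estimates, convex hulls, stability of quasigeodesics and an increasing sequence of length thresholds. Gromov returned to his statement in [7, Section 2.4], where the logarithmic bound becomes a conjecture and a bound of order $n\log n$ for freeness is indicated (see the introductions of [2] and [3]). Our constant has the latter order, and we do not prove the conjecture.

The graph arguments are the closest to ours, and we borrow their starting point: one minimizes the total length of a graph, and not of a tuple. We record the graph as a finite tree in $X$ together with $n$ further segments, called links, one for each generator. The proof consists of three observations.

- Unless some generator is short, all links can be made long by exchanging them with edges of the tree.
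- By minimality, the midpoint of a long link is far from the tree and from the other half-links attached to it.
- One thin polygon then shows that the distance from a fixed point has no local maximum along the sequence of midpoints visited by a reduced word.

The first observation is the usual exchange step for spanning trees. The second is a reattachment argument of the kind used in [9, Section 3]. The main simplification is the third. It is in the spirit of the familiar criteria for broken geodesics (compare [5]), but it needs no information about the path between two midpoints beyond the number of its segments and their distance from those midpoints. Thus we never have to show that a path in the graph is a quasigeodesic, even locally.

As a result there is no induction on $n$ and only one length threshold. We do not use the Morse lemma, the local-to-global theorem for quasigeodesics, tree approximation, or the correspondence between carrier graphs and Nielsen classes. No result from the literature is assumed.

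## 2. Preliminaries

**Definition 2** (Nielsen equivalence). Two $n$-tuples in a group are *Nielsen-equivalent* if one is obtained from the other by finitely many moves of three kinds: inverting an entry, swapping two entries, and multiplying an entry on the right by another entry.

Combining these moves, one can multiply an entry on either side by another entry or its inverse. The moves preserve the subgroup generated, and they take free bases to free bases.

**Definition 3** (Hyperbolic space). A geodesic space is *$\delta$-hyperbolic* if every point on a side of a geodesic triangle is at distance at most $\delta$ from the union of the other two sides.

We write $[x,y]$ for a geodesic segment from $x$ to $y$. Segments of length zero are allowed. Hyperbolicity will enter only through the following standard fact (compare [4, III.H.1.6]).

**Lemma 4.** *In a $\delta$-hyperbolic space, let $\sigma$ be a path from $x$ to $y$ made of at most $2^k$ geodesic segments, where $k\ge1$. Then each point of any geodesic $[x,y]$ is at distance at most $k\delta$ from $\sigma$.*

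*Proof.* Add segments of length zero so that there are exactly $2^k$. The case $k=1$ is Definition 3. For $k>1$ let $v$ be the point reached after $2^{k-1}$ segments. A point of $[x,y]$ is within $\delta$ of a point of $[x,v]\cup[v,y]$, which by induction is within $(k-1)\delta$ of $\sigma$. $\square$

**Convention 5** (Constants and indices). From now on $X$, $G$ and $M$ are as in Theorem 1, and
$$\rho:=\delta\lceil\log_2(4n+2)\rceil ,$$
so that $\delta C(n)=16n\rho$. A segment is *long* if its length is at least $8\rho$, and *short* otherwise. The indices $a,b,c$ range over $\{\pm1,\dots,\pm n\}$. For a tuple $(f_1,\dots,f_n)$ we put $f_{-i}:=f_i^{-1}$.

## 3. Main technical result

**Proposition 6.** *The tuple $M$ is Nielsen-equivalent to a tuple $(f_1,\dots,f_n)$ with one of the following properties.*

*(i) $d(y,f_iy)<16n\rho$ for some $i$ and some $y\in X$.*

*(ii) There are points $m_a\in X$ with $m_a=f_am_{-a}$ such that*
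$$\max\{d(z,m_b),\ d(z,f_am_c)\}\ \ge\ d(z,m_a)+\rho \tag{$*$}$$
*for all $z\in X$ and all $a,b,c$ with $b\ne a$ and $c\ne -a$.*

We deduce the theorem now and prove the proposition in Sections 4 and 5.

*Proof of Theorem 1.* Property (i) gives conclusion (2) after reordering the tuple, so assume (ii).

Let $w=f_{a_1}\cdots f_{a_k}$ be a reduced word with $k\ge1$; thus $a_{j+1}\ne-a_j$ for all $j$. Let $w_j$ be its prefix of length $j$, and for $1\le j\le k$ put
$$z_j:=w_{j-1}m_{a_j}=w_jm_{-a_j},\qquad D_j:=d(z_1,z_j).$$
For $1<j<k$ the isometry $w_{j-1}^{-1}$ takes $z_{j-1},z_j,z_{j+1}$ to $m_{-a_{j-1}},\ m_{a_j},\ f_{a_j}m_{a_{j+1}}$. Since $w$ is reduced, $(*)$ applies with $z=w_{j-1}^{-1}z_1$ and gives
$$\max\{D_{j-1},D_{j+1}\}\ge D_j+\rho .$$
So $D_{j-1}\le D_j$ implies $D_{j+1}\ge D_j+\rho$. As $D_1=0\le D_2$, we get $D_k\ge(k-2)\rho$.

Let $x\in X$ and $R:=\max_a d(x,m_a)$. Then $d(x,z_1)\le R$ and $d(wx,z_k)\le R$. Also $d(x,f_ax)\le 2R$ for all $a$, because $m_a=f_am_{-a}$. Hence
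$$(k-2)\rho-2R\ \le\ d(x,wx)\ \le\ 2Rk .$$

In particular, the reduced words representing $1\in G$ have bounded length. They therefore form a finite subgroup of a free group, which must be trivial. So $(f_1,\dots,f_n)$ is a free basis of $G$, and hence so is $M$. The last display says that the orbit map is a quasi-isometric embedding for the word metric of $(f_1,\dots,f_n)$, and that metric is bi-Lipschitz equivalent to the word metric of $M$. This is conclusion (1). $\square$

## 4. Auxiliary lemmas

Nothing in this section uses hyperbolicity.

By a *tree in $X$* we mean a finite combinatorial tree with a map to $X$ that sends each edge to a geodesic segment. The map need not be injective. Degrees, simple paths and components refer to the combinatorial tree. Lengths and distances are measured in $X$, and we use the same name for a vertex and its image.

**Definition 7** (Frame). A *frame* consists of

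- a tuple $(f_1,\dots,f_n)$ Nielsen-equivalent to $M$;
- a tree $T$ in $X$ with $2n$ *marked* vertices $p_a$, not necessarily distinct;
- geodesic segments $L_i=[p_i,f_ip_{-i}]$ for $1\le i\le n$, called *links*.

Its *weight* is the sum of the lengths of the edges of $T$ and of the $n$ links.

Frames exist: take the tuple $M$ and a tree with one vertex. Let $W_0\ge0$ be the infimum of their weights.

**Convention 8** (Choice of a frame). Among the frames of weight less than $W_0+\rho$, consider those with the greatest number of long links. Fix one of these whose tree has the fewest vertices. We use the notation of Definition 7 for this frame and call its weight $W$.

**Lemma 9.** *A simple path in $T$ has at most $2n-1$ edges.*

*Proof.* An unmarked leaf could be deleted, and the two edges at an unmarked vertex of degree two could be replaced by one geodesic edge. Both operations remove a vertex without increasing the weight or changing the links. So every unmarked vertex has degree at least three.

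Deleting the edges of a simple path leaves one component for each vertex $v$ of the path. Either $v$ is marked, or its component has an edge and so contains a leaf of $T$, which is marked. Hence the path has at most $2n$ vertices. $\square$

The next lemma is where the Nielsen moves are made.

**Lemma 10.** *If $L_i$ is short, then $d(p_{-i},f_ip_{-i})<16n\rho$.*

*Proof.* The simple path in $T$ from $p_{-i}$ to $p_i$, followed by $L_i$, joins $p_{-i}$ to $f_ip_{-i}$ and has at most $2n$ segments. So it suffices to show that all edges of this simple path are short.

Suppose that it has a long edge $e=[u,v]$. Deleting $e$ splits $T$ into a tree $T'$ containing $p_{-i}$ and $u$, and a tree $T''$ containing $v$ and $p_i$. We construct a frame in which $e$ and $L_i$ trade roles.

The new tree consists of $f_iT'$ and $T''$, joined by the edge $L_i=[p_i,f_ip_{-i}]$. Put
$$f_i':=f_i,\qquad p_i':=f_iu,\qquad p_{-i}':=v,\qquad L_i':=f_ie .$$
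For $a\ne\pm i$ let $h_a:=f_i$ if $p_a$ is a vertex of $T'$, and $h_a:=1$ otherwise. For such $a$, and for $1\le j\le n$ with $j\neq i$, put
$$p_a':=h_ap_a,\qquad f_j':=h_jf_jh_{-j}^{-1},\qquad L_j':=h_jL_j .$$

The tuple $(f_1',\dots,f_n')$ is Nielsen-equivalent to $(f_1,\dots,f_n)$. Each $p'_a$ is a vertex of the new tree, and $L_j'$ joins $p_j'$ to $f_j'p_{-j}'$ for every $j$, including $j=i$. So we have a frame of weight $W$ with one more long link, contrary to Convention 8. $\square$

Let $L_{-i}$ be the segment $f_i^{-1}L_i$ traversed backwards. Then $L_a$ runs from $p_a$ to $f_ap_{-a}$ for every $a$. Let $m_a$ be the midpoint of $L_a$ and let $H_a=[p_a,m_a]$ be its first half. Note that $m_a=f_am_{-a}$.

**Lemma 11.** *If $L_a$ is long and $b\ne a$, then $d(m_a,y)>3\rho$ for every point $y$ of $T\cup H_b$.*

*Proof.* Attach all $2n$ half-links $H_c$ to $T$ as new edges, each ending at a new leaf $m_c$, and mark the vertices $m_c$ in place of the $p_c$. Since $m_c=f_cm_{-c}$, this is a frame with links of length zero, and its weight is still $W$.

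Make $y$ a vertex, subdividing an edge if necessary, and replace the edge $H_a$ by $[y,m_a]$. We have only reattached a leaf, so the result is again a frame. As $H_a$ has length at least $4\rho$,
$$W_0\ \le\ W-4\rho+d(m_a,y)\ <\ W_0-3\rho+d(m_a,y). \qquad\square$$

## 5. Proof of Proposition 6

Take the frame of Convention 8. If some link is short, Lemma 10 gives (i). Assume that all links are long. We verify $(*)$ for their midpoints.

Let $z\in X$, $b\ne a$ and $c\ne-a$. Let $\alpha$ be the simple path in $T$ from $p_a$ to $p_b$, followed by $H_b$. Let $\beta$ be the simple path in $T$ from $p_{-a}$ to $p_c$, followed by $H_c$. By Lemma 9 each has at most $2n$ segments. By Lemma 11, $d(m_a,\alpha)>3\rho$ and $d(m_{-a},\beta)>3\rho$. Since $m_a=f_am_{-a}$, we have
$$d(m_a,\ \alpha\cup f_a\beta)>3\rho. \tag{$**$}$$

Now travel along $\alpha$, then $[m_b,z]$, then $[z,f_am_c]$, and finally along $f_a\beta$ backwards. This path has at most $4n+2$ segments and joins the endpoints $p_a$ and $f_ap_{-a}$ of the geodesic $L_a$. By Lemma 4 and the definition of $\rho$, it contains a point $y$ with $d(m_a,y)\le\rho$.

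By $(**)$, the point $y$ lies on one of the two middle segments. That is, $y\in[z,q]$ for some $q\in\{m_b,f_am_c\}$. Again by $(**)$, $d(m_a,q)>3\rho$. Therefore
$$d(z,q)=d(z,y)+d(y,q)\ \ge\ \big(d(z,m_a)-\rho\big)+\big(d(m_a,q)-\rho\big)\ >\ d(z,m_a)+\rho .$$
This proves $(*)$, and with it Proposition 6 and Theorem 1. $\square$
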